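# Increasing Document Length Asymptotics for Latent Dirichlet Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit distribution of the maximum likelihood estimator in latent Dirichlet allocation when the number of documents $g$ and the document length $m$ both tend to infinity, with the vocabulary and the number of topics fixed. The Dirichlet parameter, the affine hull of the topics and the facets of the topic simplex need different normalisations. The estimator is asymptotically normal and efficient with an explicit block diagonal covariance matrix, and the Wilks and Bernstein–von Mises theorems hold. When the largest Dirichlet parameter $a$ is below 2, the only growth condition is $m=o(g^{2/a})$, and this condition is sharp. At the threshold, the estimator converges to the maximiser of an explicit Poisson likelihood, whose law is not normal. At or beyond the threshold, no normalisation makes the model locally asymptotically normal.

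## 1 Introduction

Latent Dirichlet allocation is a standard model for grouped categorical data. It was proposed for text by Blei et al. (2003) and, in a closely related form, for genotypes by Pritchard et al. (2000). When the documents have a fixed length, they form a random sample from a fixed parametric family and classical likelihood theory applies. Documents often contain thousands of words, however, and the family becomes singular as their length grows. It is therefore unclear whether the usual standard errors, likelihood ratio tests and credible sets remain valid. We answer this question by finding the limit distribution of the maximum likelihood estimator as both the number and the length of the documents increase.

Let $Y_i$ be the vector of word counts in the $i$th of $g$ documents, each containing $m$ words from a vocabulary of size $V$. The model specifies that, independently over $i$,
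$$
w_i\sim \operatorname{Dir}(\alpha),\qquad Y_i\mid w_i\sim \operatorname{Mult}(m,\Theta w_i). \tag{1}
$$
The columns $\theta_1,\dots,\theta_K$ of the $V\times K$ matrix $\Theta$ are probability vectors called topics. Writing $Y_i/m=\Theta w_i+m^{-1/2}e_i$ exhibits (1) as a nested error model, with documents as clusters, random effects $w_i$ and errors $e_i$.

Our starting point is the treatment of nested error regression by Lyu and Welsh (2022). They separate between cluster parameters, whose information is of order $g$, from within cluster parameters, whose information is of order $gm$. They then replace the estimating function by leading terms in the unobserved random effects and errors. In (1), $\alpha$ is a between parameter and the affine hull of the topics is a within parameter.

There is also a third kind of parameter, because $\Theta w_i$ lies in a simplex whose facets are unknown. If $\alpha_k<2$, the information about the facet opposite topic $k$ comes from the documents within distance of order $m^{-1/2}$ of it. There are about $gm^{-\alpha_k/2}$ such documents. We obtain a normal limit when this number diverges and a Poisson likelihood when it has a positive finite limit.

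Earlier work with increasing $m$ gives error bounds. X. Nguyen (2015), Tang et al. (2014) and Do et al. (2025) bound posterior contraction rates, in part under weaker assumptions on the topics than ours. Chen et al. (2023) bound the error of a maximum integrated likelihood estimator, and Ke and Wang (2024) obtain rates when the topics have anchor words. For Gaussian admixtures, V. Nguyen and Ho (2026) show that long documents cannot in general improve the rate $g^{-1/2}$ for $\alpha$. The likelihood analysis of Wang (2019) and the moment-based inference of Jiang (2026) keep $m$ fixed. We know of no earlier limit distribution for the maximum likelihood estimator with $m\to\infty$.

For directly observed data with an unknown endpoint, the special role of the exponent 2 and the appearance of Poisson limits are classical; see Woodroofe (1972), Ibragimov and Has'minskii (1981), Smith (1985) and Chernozhukov and Hong (2004). Here the boundary is latent and is seen through noise whose size changes with $m$. We use the likelihood ratio method of Ibragimov and Has'minskii to locate the maximiser. Our integration by parts in Lemma 1 is related to partial non-centring (Papaspiliopoulos et al., 2007).

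Section 2 states the results, Section 3 discusses them and Section 4 contains the proofs.

## 2 Results

A dot marks a true value. Write $a_k=\dot\alpha_k$ and $a=\max_k a_k$. Let $S$ be the probability simplex in $\mathbb R^K$, $f_\alpha$ the Dirichlet density and $M_y(\pi)$ the $\operatorname{Mult}(m,\pi)$ probability of $y$.

We first separate the parameters. Suppose that $\dot\Theta$ has rank $K$, and fix a $V\times(V-K)$ matrix $\Gamma$ with zero column sums such that $[\dot\Theta\ \ \Gamma]$ is invertible. Every topic matrix can be written uniquely as
$$
\Theta=\dot\Theta A+\Gamma N,
$$
where the columns of $A$ sum to one. The *within parameter* $N$ moves the affine hull of the topics and is absent if $V=K$. The *facet parameter* $b_k=(A_{kl})_{l\ne k}$ moves the facet opposite topic $k$ inside that hull. The full parameter $\omega=(\alpha,b_1,\dots,b_K,\operatorname{vec}N)$ has dimension $d=KV$ and true value $\dot\omega=(\dot\alpha,0,\dots,0)$. The log-likelihood is
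$$
l(\omega)=\sum_{i=1}^g\log p_\omega(Y_i),\qquad p_\omega(y)=\int_S M_y(\Theta w)f_\alpha(w)\,dw .
$$
Let $\hat\omega$ be any maximiser over all topic matrices and all $\alpha\in(0,\infty)^K$. Topics are always relabelled to make $\Theta$ as close as possible to $\dot\Theta$.

**Condition A**

1. Model (1) holds with $2\le K\le V$, $\dot\alpha$ and $\dot\Theta$ fixed. The matrix $\dot\Theta$ has rank $K$ and positive entries.
2. Both $g\to\infty$ and $m\to\infty$.
3. If $a<2$, then $gm^{-a/2}\to\infty$. If $a\ge2$, then $m=O(g)$.

There are no anchor words under A1, and $m$ may grow arbitrarily slowly.

For $w\in S$, put
$$
D=\operatorname{diag}(\dot\Theta w)^{-1},\quad G=\dot\Theta^TD\dot\Theta,\quad P=D-D\dot\Theta G^{-1}\dot\Theta^TD,\quad s_k(w)^2=(G^{-1})_{kk}-w_k^2 .
$$
The function $s_k$ is continuous and positive on $S$. For a document with random effect $w$ and error $e=m^{1/2}(Y/m-\dot\Theta w)$, let
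$$
T_k=\{m^{1/2}w_k+(G^{-1}\dot\Theta^TDe)_k\}/s_k(w).
$$
This is the apparent distance of the document from facet $k$, measured in standard errors.

Let $w_{-k}$ be $w$ without its $k$th coordinate. We identify $v=w_{-k}/(1-w_k)$ with a point of the facet $\{w_k=0\}$. Let $\mu_k$ be the true law of $v$ divided by the beta function $\mathrm B(a_k,\sum_{l\ne k}a_l)$. For $a_k<2$, with $\phi$ the standard normal density, define
$$
\psi_k(t)=\int_0^\infty x^{a_k-1}\phi(t-x)\,dx,\qquad \kappa_k=\int_{-\infty}^\infty\frac{\psi_k'(t)^2}{\psi_k(t)}\,dt<\infty .
$$

The leading term of the score of one document is $\xi=(\xi_\alpha,\xi_1,\dots,\xi_K,\xi_N)$. Here
$$
\xi_\alpha=\log w-E\log w,\qquad \xi_N=m^{1/2}\,w\otimes\Gamma^TPe,
$$
and the facet terms, their normalisations $n_k$ and their information matrices $B_k$ are as follows.

| Case | $n_k$ | $\xi_k$ | $B_k$ |
|---|---|---|---|
| $a_k<2$ | $gm^{1-a_k/2}$ | $-m^{1/2}(\log\psi_k)'(T_k)\,w_{-k}/s_k(w)$ | $\kappa_k\int s_k(v)^{a_k-2}vv^T\mu_k(dv)$ |
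| $a_k=2$ | $g\log m$ | $-w_{-k}/(w_k+m^{-1/2})$ | $\frac12\int vv^T\mu_k(dv)$ |
| $a_k>2$ | $g$ | $\dot\alpha_{-k}-(a_k-1)w_{-k}/w_k$ | included in $B_0$ |

Let $B_0$ be the joint covariance matrix of $\xi_\alpha$ and the $\xi_k$ with $a_k>2$, and let $B_N=E(ww^T\otimes\Gamma^TP\Gamma)$. Let $B$ be block diagonal with blocks $B_0$, the $B_k$ with $a_k\le2$, and $B_N$. Let $\mathcal K$ be diagonal, with entries $g$ for $\alpha$, $n_k$ for $b_k$ and $gm$ for $N$. Finally, put
$$
W=\mathcal K^{-1/2}\sum_{i=1}^g\{\xi(w_i,e_i)-E\xi\}.
$$

**Theorem 1.** *Under Condition A, $B$ is positive definite, $\hat\omega$ exists with probability tending to one, and*
$$
\mathcal K^{1/2}(\hat\omega-\dot\omega)=B^{-1}W+o_p(1)\xrightarrow{D}N(0,B^{-1}). \tag{2}
$$
*Uniformly for $h$ in bounded sets,*
$$
l(\dot\omega+\mathcal K^{-1/2}h)-l(\dot\omega)=h^TW-\tfrac12h^TBh+o_p(1), \tag{3}
$$
*and $2\{l(\hat\omega)-l(\dot\omega)\}\xrightarrow{D}\chi^2_{KV}$. For any proper prior that is invariant under relabelling and has a density continuous and positive at $\dot\omega$, the total variation distance between the posterior law of $\mathcal K^{1/2}(\omega-\hat\omega)$ and $N(0,B^{-1})$ is $o_p(1)$.*

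We next consider the failure of A3. Suppose that $a<2$ and $gm^{-a/2}\to\lambda\in(0,\infty)$, and call $k$ *critical* if $a_k=a$. For the critical $k$, take independent Poisson processes $\Pi_k$ with intensities
$$
\nu_k(dt,dv)=\lambda\,\psi_k(t)\,s_k(v)^a\,dt\,\mu_k(dv).
$$
For $\eta\in\mathbb R^{K-1}$, put $r_\eta(t,v)=\log\psi_k\{t-\eta^Tv/s_k(v)\}-\log\psi_k(t)$ and
$$
Z_k(\eta)=\int r_\eta\,d(\Pi_k-\nu_k)-\int(e^{r_\eta}-1-r_\eta)\,d\nu_k .
$$
This is the log-likelihood ratio of the Poisson process with intensity $e^{r_\eta}\nu_k$ against $\Pi_k$.

We call the model *locally asymptotically normal* if there are invertible matrices $J_g\to0$ and statistics $W_g\xrightarrow{D}N(0,I)$ such that
$$
l(\dot\omega+J_gh_g)-l(\dot\omega)=h_g^TW_g-|h_g|^2/2+o_p(1)
$$
for every bounded sequence $h_g$.

**Theorem 2.** *Suppose that A1 and A2 hold, $a<2$ and $gm^{-a/2}\to\lambda\in[0,\infty)$.*

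*(a) If $\lambda>0$, each $Z_k$ has a continuous version with an almost surely unique maximiser $\hat\eta_k$, and $m^{1/2}\hat b_k\xrightarrow{D}\hat\eta_k$ for critical $k$. The law of $\hat\eta_k$ is not normal. The other blocks of $\hat\omega$ have the limits in (2). The convergence is joint and the limiting blocks are independent.*

*(b) For every $\lambda\in[0,\infty)$, the model is not locally asymptotically normal.*

Passing to subsequences shows that, when $a<2$, A3 is necessary and sufficient for local asymptotic normality.

## 3 Discussion

By (2), (3) and the convolution theorem (van der Vaart, 1998, Chapter 8), $\hat\omega$ is asymptotically efficient. When $a\le2$, the matrix $B_0$ is the Dirichlet information matrix. Thus $\alpha$ is estimated as well as if every $w_i$ were observed. In this case the estimators of $\alpha$, of the affine hull and of the $K$ facets are all asymptotically independent.

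The limit for the topics follows from
$$
\hat\theta_l-\dot\theta_l=\sum_{k\ne l}\hat A_{kl}(\dot\theta_k-\dot\theta_l)+\Gamma\hat N_l,
$$
where $\hat N_l$ is the $l$th column of $\hat N$. The last term is of smaller order, so the error lies to first order in the affine hull of the topics. For example, let $K=V=2$, let the topics give probabilities $p_1$ and $p_2$ to the first word, and suppose that $a_2<2$. Then $\hat p_1$ has asymptotic variance
$$
\frac{\mathrm B(a_1,a_2)\,|p_1-p_2|^{a_2}}{g\,\kappa_2}\left\{\frac{p_1(1-p_1)}m\right\}^{1-a_2/2}.
$$

The normalisation depends on the unknown $\dot\alpha$, but likelihood ratio confidence regions can be formed without knowing it. For uniform topic weights, Theorem 1 applies when $m=o(g^2)$. For sparser weights it allows much longer documents.

We have kept $K$ and $V$ fixed and used the exact likelihood, so the results do not cover variational approximations. We do not claim that $m=O(g)$ is necessary when $a\ge2$. When $\lambda=0$, we prove that local asymptotic normality fails but do not find the limit of $\hat\omega$.

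## 4 Proofs

Subsection 4.1 proves the theorems from the lemmas in Subsections 4.2–4.4. The elementary facts (F1)–(F4) are in the Appendix.

Unless stated otherwise, we work under Condition A or the assumptions of Theorem 2(a). No $k$ is critical under Condition A. For critical $k$ we replace $n_k\sim\lambda m$ by $m$. In both settings,
$$
m=O(n_k)\ \text{ for all }k,\qquad \log m=O(\log g).
$$
The constants $c,C>0$ do not depend on $g$ or $m$. Put $\sigma=m^{-1/2}$, $\gamma=\min(1,a_1,\dots,a_K)$ and
$$
q_0=1+\sum_j|\log w_j|,\quad q_k=\frac1{w_k+\sigma},\quad U_0=\frac{q_0}{g^{1/2}},\quad U_k=\frac{q_k}{n_k^{1/2}},\quad U=\sum_{j=0}^KU_j .
$$
By Hoeffding's inequality, $e$ is sub-Gaussian given $w$, uniformly in $w$ and $m$.

### 4.1 Proofs of Theorems 1 and 2

Write $\omega=\dot\omega+\mathcal K^{-1/2}h$. Let $\ell(h)=\log\{p_\omega(Y)/p_{\dot\omega}(Y)\}$ and let $\Lambda(h)$ be its sum over the documents. Since $m^{1/2}|\Theta-\dot\Theta|\le C|h|$, Lemma 1 shows that, for $\omega$ near $\dot\omega$, a partial derivative of order $1\le r\le3$ satisfies
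$$
|\partial\ell(h)|\le C(1+|h|+|e|)^C\,U_{j_1}\cdots U_{j_r}. \tag{4}
$$
Here the index is $k$ for a coordinate of $b_k$ and $0$ for a coordinate of $\alpha$ or $N$.

*Proof of Theorem 1.* Write
$$
\Lambda(h)=h^TW-\tfrac12h^TBh+h^T\{\nabla\Lambda(0)-W\}+\tfrac12h^T\{\nabla^2\Lambda(0)+B\}h+R(h).
$$
Lemma 4 gives $\nabla\Lambda(0)-W=o_p(1)$, $W\xrightarrow{D}N(0,B)$ and
$$
E\nabla^2\Lambda(0)=-\operatorname{Var}\nabla\Lambda(0)\to-B,
$$
with $B$ positive definite. By (4), the entries of $\nabla^2\Lambda(0)$ have variance at most $CgEU^4$, and $E\sup|R(h)|\le CgEU^3$ on bounded sets. Both bounds tend to zero by Lemma 2. This proves (3).

Lemma 7 shows that a maximiser exists with probability tending to one and that $\hat h=O_p(1)$. Maximising (3) then gives (2) and the chi-squared limit.

For the posterior, (3) shows that the integral of $e^\Lambda$ against the prior is at least of order $(\det\mathcal K)^{-1/2}\ge g^{-C}$ in probability. By Lemma 7(a) with $C_1>C$, parameters outside the ball in that lemma have posterior probability $o_p(1)$. Inside the ball, the prior density is constant up to a factor $1+o(1)$. Lemma 7(b) reduces the comparison to bounded sets of $h$, where (2) and (3) give convergence in total variation. $\square$

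*Proof of Theorem 2(a).* Let $h_*$ contain the noncritical coordinates, with $W_*$ and $B_*$ the corresponding parts of $W$ and $B$. Let $\ell_k(\eta)$ and $\Lambda_k(\eta)$ be the values of $\ell$ and $\Lambda$ when $b_k=\sigma\eta$ and all other coordinates take their true values.

By (4) and Lemma 2, the mixed second derivatives of $\Lambda$ between a critical block and any other block are $o_p(1)$, uniformly on bounded sets. The Taylor argument above applies to $h_*$. Hence, uniformly on bounded sets,
$$
\Lambda(h)=h_*^TW_*-\tfrac12h_*^TB_*h_*+\sum_{k\text{ critical}}\Lambda_k(h_k)+o_p(1). \tag{5}
$$

To find the joint limit, take $X=X_*+\sum_kX_k$. Here $X_*=u^T\nabla_*\ell(0)$ for a fixed vector $u$, and $X_k$ is a finite linear combination of values of $\ell_k$. The function $\chi(x)=e^{ix}-1-ix$ satisfies $|\chi(x+y)-\chi(x)-\chi(y)|\le|xy|$. Thus (4) and Lemma 2 give
$$
g(Ee^{iX}-1)=gE\chi(X_*)+\sum_k\{igEX_k+gE\chi(X_k)\}+o(1).
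$$
The first term tends to $-u^TB_*u/2$ by Lemmas 2 and 4. Since $E\ell_k=-E(e^{\ell_k}-1-\ell_k)$, Lemma 5 shows that the $k$th summand tends to the logarithm of the characteristic function of the same linear combination of values of $Z_k$. This proves finite-dimensional convergence with independent blocks.

Also, $\nabla\Lambda(0)=O_p(1)$, and $\nabla^2\Lambda=O_p(1)$ uniformly on bounded sets by (4). The convergence therefore holds in the locally uniform topology, and $Z_k$ has a continuous version. Passing to the limit in Lemma 7(b) shows that $Z_k(\eta)\to-\infty$ almost surely as $|\eta|\to\infty$. Hence a maximiser exists.

For uniqueness, we differentiate the maximum, as Kim and Pollard (1990) do for Gaussian processes. Adding a point $(t,v)$ to $\Pi_k$ adds $r_\eta(t,v)$ to $Z_k(\eta)$. For each integer $j$, the function
$$
t\mapsto\max_{|\eta|\le j}\{Z_k(\eta)+r_\eta(t,v)\}
$$
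is locally Lipschitz and so is differentiable almost everywhere. Wherever it is differentiable, all maximisers have the same value of $\partial_tr_\eta(t,v)$.

Now apply the Mecke formula $E\sum_{x\in\Pi}F(x,\Pi)=\int EF(x,\Pi+\delta_x)\,\nu(dx)$, valid for measurable $F\ge0$ (Last and Penrose, 2017, Theorem 4.1). Almost surely, any two maximisers $\eta,\eta'$ of $Z_k$ satisfy
$$
(\log\psi_k)'\{t-\eta^Tv/s_k(v)\}=(\log\psi_k)'\{t-\eta'^Tv/s_k(v)\}
$$
at every point of $\Pi_k$. By (F4), $(\log\psi_k)'$ is strictly monotone for large arguments. For every $t_0$ there are infinitely many points with $t>t_0$, and their marks $v$ span $\mathbb R^{K-1}$. Thus $\eta=\eta'$.

We now have locally uniform weak convergence to a continuous process with a unique maximiser, and $\hat h=O_p(1)$ by Lemma 7. These are the hypotheses of the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2), which gives the stated limits.

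It remains to exclude normality. Let $Q_\eta$ be the Poisson law with intensity $e^{r_\eta}\nu_k$. It is the image of $Q_0$ under $(t,v)\mapsto(t+\eta^Tv/s_k(v),v)$. Hence $Z_k(\eta+\cdot)-Z_k(\eta)$ has the same law under $Q_\eta$ as $Z_k$ has under $Q_0$. The law of $\hat\eta_k-\eta$ under $Q_\eta$ therefore does not depend on $\eta$.

If that law were normal, possibly degenerate, the Hellinger affinity between the laws of $\hat\eta_k$ under $Q_0$ and $Q_\eta$ would be at most $e^{-c|\eta|^2}$. Taking a statistic cannot decrease affinity. By (F4), however, the affinity between $Q_0$ and $Q_\eta$ is
$$
\exp\Big\{-\tfrac12\int(e^{r_\eta/2}-1)^2\,d\nu_k\Big\}\ge e^{-C|\eta|^a},\qquad|\eta|\ge1.
$$
This is a contradiction because $a<2$. $\square$

*Proof of Theorem 2(b).* Fix $k$ with $a_k=a$ and fix $l\ne k$. Let $\omega_\varepsilon$ have $A_{kl}=\varepsilon$ and all other coordinates true. Write
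$$
H(\omega)^2=\sum_y\{p_\omega(y)^{1/2}-p_{\dot\omega}(y)^{1/2}\}^2.
$$
Under local asymptotic normality, a suitable choice of unit vectors $h_g$ gives positive $\varepsilon=\varepsilon_g\to0$ with $l(\omega_\varepsilon)-l(\dot\omega)\xrightarrow{D}N(-1/2,1)$. The two laws of the sample are then mutually contiguous. Their affinity tends to $e^{-1/8}$, so $gH(\omega_\varepsilon)^2\to1/4$.

If $\lambda>0$, Lemma 6 gives $\varepsilon=O(\sigma)$. Along a subsequence, the log-likelihood ratio therefore converges to some $Z_k(\eta)$. This variable has no Gaussian part in its Lévy–Khintchine representation, which is a contradiction.

Now let $\lambda=0$. Suppose that $\varepsilon\ge x=cg^{-1/a}$ along a subsequence, and note that $\sigma/x\to0$. Let $L$ consist of the first $K$ rows of $[\dot\Theta\ \ \Gamma]^{-1}$, put $u=LY/m$, and consider the event $\{u_k\le x/8,\ u_l\ge1/2\}$. Under $\dot\omega$ it has probability at least $c'/g$.

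Under $\omega_\varepsilon$ we have $(Aw)_k=w_k+\varepsilon w_l$ and $(Aw)_l\le w_l$. Treating $w_l\ge1/4$ and $w_l<1/4$ separately shows that the event forces $|u-Aw|\ge(w_k+x)/8$. By Chebyshev's inequality and (F1), its probability is at most
$$
C\sigma^2E(w_k+x)^{-2}\le C(\sigma/x)^2x^a=o(1/g).
$$
Its occurrence in at least one document contradicts contiguity. Hence $g\varepsilon^a\to0$.

The variable $-\log\{w_l/(w_k+w_l)\}$ has density proportional to $e^{-a_lt}(1-e^{-t})^{a-1}$ on $t>0$. It is independent of $w_k+w_l$ and the other coordinates. Replacing $w$ by $Aw$ only shifts this variable by $-\log(1-\varepsilon)$. Multinomial sampling cannot increase Hellinger distance, so splitting the integral at a multiple of $\varepsilon$ gives
$$
H(\omega_\varepsilon)^2\le C\Big(\varepsilon^a+\varepsilon^2\int_\varepsilon^1t^{a-3}dt+\varepsilon^2\Big)\le C\varepsilon^a=o(1/g).
$$
This is again a contradiction. $\square$

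### 4.2 Lemmas for the derivatives of the log-likelihood

**Lemma 1.** *Let $\omega$ lie in a small fixed neighbourhood of $\dot\omega$. For any $y$ and any interior $w\in S$, put $e=m^{1/2}(y/m-\dot\Theta w)$ and $R=m^{1/2}|\Theta-\dot\Theta|$. Every partial derivative in $\omega$ of order $1\le r\le3$ satisfies*
$$
|\partial\log p_\omega(y)|\le C(1+R+|e|)^C\,Q_1(w)\cdots Q_r(w),
$$
*where $Q_j$ is $q_0$, $q_k$ or $\sigma^{-1}$ according as the $j$th differentiation is in $\alpha$, $b_k$ or $N$. First derivatives in $b_k$ are also bounded by $C\sigma^{-1}(1+R+|e|)$.*

*Proof.* We first control the conditional law of the random effect $w'$ given $y$. Put $z(w')=m^{1/2}|y/m-\Theta w'|$, $z=z(w)\le|e|+R$ and $x=(w'-w)/\sigma$. With $\pi=\Theta w$ and $\pi'=\Theta w'$,
$$
\log\frac{M_y(\pi')}{M_y(\pi)}=-m\operatorname{KL}(\pi,\pi')+\sum_j(y_j-m\pi_j)\log\frac{\pi'_j}{\pi_j}.
$$
The entries and the smallest singular value of $\Theta$ are bounded below, so
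$$
e^{-C|x|^2-Cz^2}\le M_y(\pi')/M_y(\pi)\le e^{-c|x|^2+Cz^2}. \tag{6}
$$
In a conditional expectation, bound the denominator from below by integrating over $|x|\le1$. Bound the numerator by summing over the shells $j\le|x|<j+1$. Applying (F2) to $\alpha$, and to $\alpha$ with its $k$th coordinate halved, gives
$$
E_\omega\big[e^{c|x|^2/2}+\{(w_k+\sigma)/w_k'\}^{\alpha_k/2}\,\big|\,y\big]\le e^{C(1+z^2)}.
$$
If $X\ge0$ and $Ee^X\le e^t$, then $EX^p\le C_p(1+t)^p$. Moreover,
$$
q_k(w')\le(1+|x|)q_k(w),\qquad z(w')\le z+C|x|,\qquad |\log w_k'|\le|\log w_k|+\log^+\frac{w_k+\sigma}{w_k'}.
$$
Thus every conditional moment of $z(w')$ and of $q_j(w')/q_j(w)$, $0\le j\le K$, is bounded by a polynomial in $z$. In particular, $E_\omega\{z(w')\mid y\}\le C(1+z)$.

Along directions with zero sum, the first derivative of $\log M_y$ at $\Theta w'$ is $O\{\sigma^{-1}z(w')\}$ and the higher derivatives are $O(\sigma^{-2})$. Hence, along such directions,
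$$
|\nabla^sM_y(\Theta w')|\le C\sigma^{-s}\{1+z(w')\}^sM_y(\Theta w'). \tag{7}
$$
The case $s=1$ proves the last assertion.

For the main bound, differentiate under the integral and drop the prime on the integration variable. Derivatives in $\alpha$ multiply $f_\alpha$ by a polynomial in $\log w$ of the corresponding degree. Each derivative in $N$ supplies a bounded argument of $\nabla^sM_y$. A derivative in $A_{kl}$ supplies the argument
$$
w_l(\dot\theta_k-\dot\theta_l)=w_kw_lq_k(\theta_k-\theta_l)+\sigma q_kw_l\Big\{\dot\theta_k-\dot\theta_l-w_k\frac{(\theta_k-\theta_l)-(\dot\theta_k-\dot\theta_l)}\sigma\Big\}. \tag{8}
$$
The second term is $O\{\sigma q_k(1+R)\}$, and its factor $\sigma$ cancels one factor $\sigma^{-1}$ in (7).

The first term in (8) applies the vector field $X_{kl}=w_kw_lq_k(\partial_k-\partial_l)$ to $\nabla^{s-1}M_y(\Theta w)$. We integrate it by parts. The boundary terms vanish because they contain $w_k^{\alpha_k}w_l^{\alpha_l}$, and
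$$
\operatorname{div}(f_\alpha X_{kl})/f_\alpha=q_k(\alpha_kw_l-\alpha_lw_k-w_lw_kq_k).
$$
Let $\mathcal A$ be the algebra of polynomials in the bounded functions $w_j$ and $\sigma q_j=1-w_jq_j$. Direct differentiation gives
$$
X_{kl}\mathcal A\subset q_k\mathcal A,\qquad X_{kl}q_j\in q_kq_j\mathcal A,\qquad X_{kl}\log w_j\in q_k\mathcal A\qquad(1\le j\le K),
$$
with coefficients free of $m$. We can therefore treat the arguments (8) one after another, each at the cost of one factor $q_k$. This yields
$$
|\partial p_\omega(y)|/p_\omega(y)\le C(1+R)^rE_\omega\big[\{1+z(w')\}^rQ_1(w')\cdots Q_r(w')\,\big|\,y\big].
$$
Apply Hölder's inequality and the conditional moment bounds. Derivatives of $\log p_\omega$ are sums of products of these ratios, in which each differentiation occurs once, so the result follows. $\square$

**Lemma 2.** *For $p\ge2$, $gEU^p=O(1)$. If $j=0$ or $j$ is not critical, then $gEU_j^p\to0$ for $p\ge3$. If $a_k\le2$ and $j\ne k$, then $gEU_jU_k\to0$.*

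*Proof.* By (F1), $gEU_k^2=O(1)$. Also $U_k\le(m/n_k)^{1/2}=O(1)$, and $q_0$ has all moments. This proves the first assertion, and the second for $j=0$. For noncritical $k$ with $a_k\le2$, we have $m/n_k\to0$. For $a_k>2$, dominated convergence gives $gEU_k^p\le CE(w_k^{-2}\sigma q_k)\to0$.

Put $\varepsilon=(\log m)^{-1/4}$ and $\mathcal E_k=\{w_k\le\varepsilon<\min_{l\ne k}w_l\}$. If $a_k\le2$, independence of $w_k$ and $v$ gives
$$
gE(U_k^2;\mathcal E_k^c)\le g/(n_k\varepsilon^2)+C\Pr(\min_lv_l\le2\varepsilon)\to0.
$$
The events $\mathcal E_k$ are disjoint and their probabilities tend to zero. If $j=0$ or $a_j>2$, then $gU_j^2$ is dominated by a fixed integrable function. Hence $gE(U_j^2;\mathcal E_k)\to0$ for every $j\ne k$. The Cauchy–Schwarz inequality on $\mathcal E_k$ and on its complement completes the proof. $\square$

### 4.3 Lemmas for the estimating function

**Lemma 3.** *Let $m\to\infty$ along a deterministic sequence $(y,w)$ for which $e$ is bounded.*

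*(a) If $\min_jw_j/\sigma\to\infty$, then for fixed $\beta\in(0,\infty)^K$ and fixed $\Delta$ with zero column sums,*
$$
\frac{p_{\beta,\dot\Theta+\sigma\Delta}(y)}{p_{\dot\omega}(y)}=\frac{f_\beta(w)}{f_{\dot\alpha}(w)}\exp\{e^TP\Delta w-\tfrac12w^T\Delta^TP\Delta w+o(1)\}.
$$

*(b) If $a_k<2$ and $w_k=\sigma t$, with $t>0$ and the interior facet point $v$ fixed, then $\ell_k(\eta)=r_\eta(T_k,v)+o(1)$ for each $\eta$. Here $\ell_k$ and $r_\eta$ are defined as before, whether or not $k$ is critical.*

*Proof.* Substitute $w'=w+\sigma x$, where $\sum_jx_j=0$, and put $e'=e-\Delta w$ and $x_0=G^{-1}\dot\Theta^TDe'$. Taylor expansion and completion of the square give, uniformly for bounded $x$,
$$
\log\frac{M_y\{(\dot\Theta+\sigma\Delta)w'\}}{M_y(\dot\Theta w)}=\tfrac12e^TDe-\tfrac12e'^TPe'-\tfrac12(x-x_0)^TG(x-x_0)+o(1).
$$
By (6) and (F2), large $|x|$ makes a uniformly negligible relative contribution to the integrals. Since $Gw$ is the vector of ones, $x_0$ has zero sum. The last quadratic form therefore defines a normal law on the hyperplane $\sum_j x_j=0$, with mean $x_0$ and covariance $G^{-1}-ww^T$.

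In (a), $f_\beta(w+\sigma x)/f_\beta(w)\to1$ locally uniformly, and the Gaussian integrals cancel in the ratio.

In (b), $P\Delta=0$ and $x_{0k}+t=s_k(v)T_k-\eta^Tv+o(1)$. The function $\sigma^{1-a_k}f_{\dot\alpha}(w+\sigma x)$ converges locally in $L^1$ to a constant multiple of $(t+x_k)^{a_k-1}1\{t+x_k>0\}$. Its Gaussian integral is proportional to $\psi_k\{T_k-\eta^Tv/s_k(v)\}$, with a factor free of $\eta$. $\square$

**Lemma 4.** *In the noncritical coordinates, $B$ is positive definite, $\operatorname{Var}\nabla\Lambda(0)\to B$, $\nabla\Lambda(0)-W=o_p(1)$ and $W\xrightarrow{D}N(0,B)$.*

*Proof.* Let $\mathsf s=\nabla\log p_{\dot\omega}(Y)$. We first prove that
$$
gE|\mathcal K^{-1/2}(\mathsf s-\xi)|^2\to0. \tag{9}
$$
By Lemma 1 and (F4), both $|\mathsf s_k|$ and $|\xi_k|$ are at most $C(1+|e|)^Cq_k$ when $a_k\le2$. The corresponding bounds hold with $1/w_k$ when $a_k>2$, with $q_0$ for $\alpha$, and with $\sigma^{-1}$ for $N$. After scaling, convergence for bounded $e$ therefore implies convergence in conditional mean square given $w$.

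Pointwise convergence of functions with bounded second derivatives implies convergence of their gradients. For fixed interior $w$, Lemmas 1 and 3(a) thus give $\mathsf s_\alpha-\xi_\alpha\to0$ and $\sigma(\mathsf s_N-\xi_N)\to0$. Dominated convergence proves (9) for these blocks. If $a_k<2$, Lemma 3(b) gives $\sigma(\mathsf s_k-\xi_k)\to0$ when $w_k=\sigma t$, and (F3) proves (9).

If $a_k\ge2$, integration by parts gives
$$
\mathsf s_{kl}=a_l-(a_k-1)E(w_l'/w_k'\mid y).
$$
The function $f_{\dot\alpha}(w')w_l'/w_k'$ is proportional to a Dirichlet density. By Lemma 3(a), the conditional expectation is $(w_l/w_k)\{1+o(1)\}$ whenever $\min_jw_j/\sigma\to\infty$. For $a_k>2$, dominated convergence applies. For $a_k=2$, we obtain $E(|\mathsf s_k-\xi_k|^2\mid w)=o(q_k^2)$ uniformly on
$$
\{\sigma\log m\le w_k\le1/\log m,\ \min_lv_l\ge1/\log m\}.
$$
The complement contributes $o(\log m)$ to $Eq_k^2$. This completes (9), and $E\mathsf s=0$ then gives $\nabla\Lambda(0)-W=o_p(1)$.

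We next compute the covariance. Since $E(e\mid w)=0$ and $\operatorname{Var}(Pe\mid w)=P$, the variable $\sigma\xi_N$ has covariance $B_N$ and is uncorrelated with functions of $w$. For $a_k=2$, direct integration gives $E\xi_k\xi_k^T\sim B_k\log m$.

For $a_k<2$, given $w_k=\sigma t$ and $v$, the multinomial central limit theorem gives $T_k\xrightarrow{D}N(t/s_k(v),1)$. Also,
$$
\int_0^\infty\phi(x-t/s)\,t^{a_k-1}dt=s^{a_k}\psi_k(x). \tag{10}
$$
Thus (F3) gives $\sigma^{2-a_k}E\xi_k\xi_k^T\to B_k$. The remaining off-diagonal blocks vanish by (4) and Lemma 2. The same bounds give Lyapunov's condition for $\nabla\Lambda(0)$.

The matrices $B_k$ are positive definite because $\mu_k$ has full support on the facet. The matrix $B_N$ is positive definite because the kernel of $P$ is the column space of $\dot\Theta$. Finally, the functions $1$, $\log w_j$ and $w_l/w_k$ for $l\ne k$ are linearly independent. To see this, multiply a linear relation by $w_k$ and let $w_k\to0$ to remove the ratios, then let each $w_j\to0$. Hence $B_0$ is positive definite. $\square$

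**Lemma 5.** *If $k$ is critical and $F$ is continuous with $|F(x)|\le C|x|^2e^{|x|}$, then*
$$
gEF\{\ell_k(\eta_1),\dots,\ell_k(\eta_j)\}\to\int F(r_{\eta_1},\dots,r_{\eta_j})\,d\nu_k .
$$

*Proof.* Lemma 1 bounds $|\ell_k(\eta)|$ both by $C(1+|e|)^C\sigma q_k$ and by $C(1+|e|)$. The variable $F/(\sigma q_k)^2$ therefore has bounded conditional moments given $w$. Apply Lemma 3(b), the conditional limit of $T_k$, (F3) and (10), and use $g\sigma^a\to\lambda$. $\square$

### 4.4 Lemmas for the location of the maximiser

**Lemma 6.** *There is $c>0$ such that, if $m\ge1/c$ and $H=H(\omega)\le c$, then after relabelling*
$$
H^2\ge c\Big\{|\alpha-\dot\alpha|^2+m|N|^2+\sum_k|b_k|^2E(w_k+\sigma+|b_k|)^{-2}\Big\}. \tag{11}
$$
*Consequently, $gH^2\ge c|h|^\gamma$ for such $\omega$ when $|h|\ge1$.*

*Proof.* For every statistic $F$, the Cauchy–Schwarz inequality gives
$$
|E_\omega F-E_{\dot\omega}F|\le H(2E_\omega F^2+2E_{\dot\omega}F^2)^{1/2}. \tag{12}
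$$
Let $L$ and $L'$ be the first $K$ and the remaining rows of $[\dot\Theta\ \ \Gamma]^{-1}$, so that $L\Theta=A$ and $L'\Theta=N$.

*Step 1: $|\omega-\dot\omega|\le CH$.* A moment of $\Theta w$ of order $r\le m$ is the probability of a specified first $r$ words. Since $Y$ is sufficient, it differs from its true value by at most $2H$. Thus, along any sequence with $H\to0$ and $m\to\infty$, the law of $\Theta w$ converges to its true law.

If $\alpha$ leaves every compact subset of $(0,\infty)^K$, a subsequence of the Dirichlet laws converges to a point mass or to a law on the boundary of $S$. No linear image of such a limit is the true law. For any other subsequential limit, the support identifies $\dot\Theta$ up to relabelling, and the density then identifies $\dot\alpha$. Hence $\omega\to\dot\omega$.

The moment $E\{(Nw)(Aw)^T\}$ vanishes at the truth, so $|N|\le CH$. Suppose next that a direction $(\alpha',A')$ annihilates the derivatives at $\dot\omega$ of all moments of $Aw$. By polynomial approximation,
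$$
\operatorname{Cov}\{F(w),\alpha'^T\log w\}+E\{\nabla F(w)^TA'w\}=0
$$
for all smooth $F$. Take $F(w)=e^{-w_k/\tau}\sum_{l\ne k}A'_{kl}w_l$ and let $\tau\to0$. The left side equals
$$
-\tau^{-1}E\Big\{e^{-w_k/\tau}\Big(\sum_{l\ne k}A'_{kl}w_l\Big)^2\Big\}+O(\tau^{a_k}|\log\tau|).
$$
The first term has exact order $\tau^{a_k-1}$ unless $A'_{kl}=0$ for all $l\ne k$. As $A'$ has zero column sums, $A'=0$, and then $\alpha'=0$. Finitely many moments therefore have an injective derivative, which proves the claim.

*Step 2: the within parameter.* The matrix $F=m^{1/2}(L'Y/m)(LY/m)^T$ has mean
$$
m^{1/2}NE(ww^T)A^T+\sigma L'E\{\operatorname{diag}(\Theta w)-\Theta ww^T\Theta^T\}L^T
$$
and second moment $O(1+m|N|^2)$. By Step 1, the second term differs from its true value by $O(H)$. So (12) gives $m^{1/2}|N|\le CH(1+m^{1/2}|N|)$. For small $H$, this gives $m^{1/2}|N|\le CH$.

*Step 3: the facets.* Replacing $\alpha$ by $\dot\alpha$ moves $p_\omega$ by at most $C|\alpha-\dot\alpha|\le CH$ in Hellinger distance. We may therefore take $\alpha=\dot\alpha$. Let $\delta=|b_k|>0$ and $\tau=C_0(\sigma+\delta)$. We choose $C_0\ge1$ large, and then $c$ so small that $\tau\le1$. The constants in the following estimates do not depend on $C_0$. Put
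$$
\rho(x)=(x^2+\tau^2)^{-1/2},\quad\zeta(u)=b_k^Tu_{-k}/\delta,\quad F(u)=\rho(u_k)\zeta(u),\quad J=E\rho(w_k)^2,
$$
and note that $|\rho^{(j)}|\le C\rho^{j+1}$ for $j\le2$.

For $0\le t\le1$, let $E_t$ refer to the topic matrix $\dot\Theta+t(\Theta-\dot\Theta)$. Let $u^-$ be $L/m$ times the counts of the first $m-1$ words. By Step 1, there is a variable $Z\ge1$ with bounded conditional moments given $w$ such that
$$
|u_k^--w_k|\le CHw_k+(\delta+\sigma)Z,\qquad|u^--w|\le CH+\sigma Z. \tag{13}
$$
The function $1/\rho$ is 1-Lipschitz and at least $\max(|x|,\tau)$. For small $H$, it follows that $\rho(x)\le4Z\rho(w_k)$ for all $x$ between $w_k$ and $u_k^-$. The same argument for $LY/m$ gives $E_tF(LY/m)^2\le CJ$.

Let $L_j$ be the $j$th column of $L$. Differentiating the law of the $m$ words and expanding $F$ about $u^-$ gives
$$
\begin{aligned}
\frac d{dt}E_tF(LY/m)&=m\sum_jE_t\big[\{(\Theta-\dot\Theta)w\}_jF(u^-+L_j/m)\big]\\
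&=E_t\{\nabla F(u^-)^T(A-I)w\}+O\{H\sigma^2E\rho(w_k)^3\}\\
&=\delta E_t\{\rho'(u_k^-)\zeta(u^-)\zeta(w)\}+O(HJ^{1/2}).
\end{aligned}
$$
The last line uses $\{(A-I)w\}_k=\delta\zeta(w)+O(Hw_k)$, $\sigma\rho\le1$ and $w_k\rho(w_k)\le1$.

By (13), replacing $u^-$ by $w$ changes the last expectation by at most $C(H+\sigma+C_0^{-1})J$. By independence of $w_k$ and $v$, and (F1),
$$
-E\{\rho'(w_k)\zeta(w)^2\}\ge cE\{w_k(1-w_k)^2\rho(w_k)^3\}\ge c\int_{\tau/4}^{1/2}x^{a_k-3}dx\ge cJ.
$$
For $C_0$ large and $H,\sigma$ small, we conclude that $|E_1F-E_0F|\ge c\delta J-CHJ^{1/2}$. Now (12) gives $\delta^2J\le CH^2$. With $C_0$ fixed, this proves (11).

Finally, (F1) gives $E(w_k+\sigma+\delta)^{-2}\ge c(n_k/g)(1+\delta/\sigma)^{\gamma-2}$, and $\delta/\sigma\le C|h|$. Hence $gH^2\ge c|h|^2(1+|h|)^{\gamma-2}$. $\square$

**Lemma 7.** *(a) For every $C_1>0$ there is $C_2$ such that, with probability tending to one, every $\omega$ with $l(\omega)-l(\dot\omega)\ge-C_1\log g$ lies, after relabelling, in the ball $|h|\le(C_2\log g)^{1/\gamma}$.*

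*(b) For large $g$, every unit cube $Q$ that meets this ball and has distance $r$ from the origin satisfies*
$$
E\sup_{h\in Q}e^{\Lambda(h)/(2d)}\le Ce^{-cr^\gamma}.
$$
*Hence the supremum and the integral of $e^\Lambda$ over the part of the ball with $|h|>r$ tend to zero in probability as $r\to\infty$, uniformly for large $g$.*

*Proof.* (a) Put $\bar\alpha=\alpha/\sum_k\alpha_k$ and $\varrho=1/(1+\sum_k\alpha_k)$. The topics of successive words follow a Pólya urn. After $i$ words, of which $j$ have topic $k$, the next has topic $k$ with probability
$$
\{\bar\alpha_k(1-\varrho)+j\varrho\}/(1-\varrho+i\varrho).
$$
This equals $\bar\alpha_k$ if $i=0$, and its denominator is at least one otherwise. Coupling word by word shows that $p_\omega$ is $Cm^2$-Lipschitz in total variation as a function of the bounded parameter $(\Theta,\bar\alpha,\varrho)$.

The whole model can therefore be covered by $g^C$ supremum-norm balls of radius $\varepsilon=g^{-2}(m+1)^{-V}$, with centres in the model. There are at most $(m+1)^V$ values of $y$. On a ball with centre $\omega_0$, we thus have $H(\omega)\le H(\omega_0)+1/g$ and
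$$
E\{(p_{\omega_0}+\varepsilon)/p_{\dot\omega}\}^{1/2}\le1-H(\omega_0)^2/2+1/g.
$$
By Markov's inequality, the log-likelihood ratio reaches $-C_1\log g$ on that ball with probability at most $g^{C_1/2}\exp\{1-gH(\omega_0)^2/2\}$. A union bound shows that, with probability tending to one, this happens only where $gH^2\le C\log g$. Lemma 6 now gives (a).

(b) On these cubes, $\omega\to\dot\omega$ and $|\alpha-\dot\alpha|\log m\to0$ uniformly. By (F1), the first bound in Lemma 2 therefore also holds under $\omega$. The scores are centred under $\omega$, so (4) and Rosenthal's inequality give $E_\omega|\nabla\Lambda(h)|^{2d}\le C(1+r)^C$.

For $F=e^{\Lambda/(2d)}$, a change of measure and Lemma 6 give
$$
E|\nabla F|^{2d}\le C(1+r)^C,\qquad EF\le(Ee^{\Lambda/2})^{1/d}\le e^{-gH^2/(2d)}\le Ce^{-cr^\gamma}.
$$
If $H$ exceeds the constant in Lemma 6, the last inequality is immediate because $r^\gamma=O(\log g)$. Morrey's inequality on subcubes of side $1/j$ gives
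$$
\sup_QF\le j^d\int_QF+Cj^{-1/2}\Big(\int_Q|\nabla F|^{2d}\Big)^{1/(2d)}.
$$
Take expectations and choose $j=\lceil e^{cr^\gamma/(2d)}\rceil$. The final assertion follows by summing over cubes and using subadditivity of $x\mapsto x^{1/(2d)}$. $\square$

## Appendix: The Dirichlet law and the function $\psi_k$

Under $\operatorname{Dir}(\alpha)$, the variable $w_k$ is $\operatorname{Beta}(\alpha_k,\sum_{l\ne k}\alpha_l)$ and is independent of $v\sim\operatorname{Dir}(\alpha_{-k})$. Facts (F1) and (F2) hold uniformly for $\alpha$ in compact subsets of $(0,\infty)^K$.

**(F1)** For fixed $p>0$ and $0<\tau\le1$,
$$
E(w_k+\tau)^{-p}\asymp\tau^{\alpha_k-p}+\int_\tau^1t^{\alpha_k-1-p}dt.
$$
This holds because the density of $w_k$ is of order $t^{\alpha_k-1}$ on $(0,1/2]$.

**(F2)** For $w\in S$ and $0<r\le3$,
$$
\int_{|w'-w|\le r}f_\alpha(w')\,dw'\asymp r^{K-1}\prod_k(w_k+r)^{\alpha_k-1}.
$$
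For small $r$, eliminate the largest coordinate of $w$ and compare the ball with boxes in the other coordinates. Then use $\int_{t>0,\,|t-x|\le r}t^{\beta-1}dt\asymp r(x+r)^{\beta-1}$. For $r$ bounded away from zero, both sides are of order one.

**(F3)** Let $a_k<2$. Suppose that $E(|X_m|\mid w)\le C(\sigma q_k)^2$ and $E(X_m\mid w_k=\sigma t,v)\to X(t,v)$ for almost all $(t,v)$. Then
$$
\sigma^{-a_k}EX_m\to\int\!\!\int_0^\infty X(t,v)\,t^{a_k-1}dt\,\mu_k(dv).
$$
The region $w_k>1/2$ contributes $O(\sigma^{2-a_k})$. On the rest, substitute $w_k=\sigma t$ and dominate by $Ct^{a_k-1}(1+t)^{-2}$.

**(F4)** Let $a_k<2$. The function $\psi_k$ has a Gaussian upper bound as $t\to-\infty$, and $\psi_k(t)\sim t^{a_k-1}$ as $t\to\infty$. Its logarithmic derivative is strictly monotone for large $t$ and satisfies
$$
|(\log\psi_k)'(t)|\le C/(1+t)\quad(t\ge0),\qquad|(\log\psi_k)'(t)|\le C(1+|t|)\quad(t<0).
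$$
Moreover, $\int\{\psi_k(t-x)^{1/2}-\psi_k(t)^{1/2}\}^2dt\le C|x|^{a_k}$ for $|x|\ge1$.

To verify these statements for large $t$, cut off $x^{a_k-1}$ smoothly near zero and move the derivatives onto it. If $a_k\ne1$, this gives $\psi_k^{(j)}(t)\sim(d/dt)^jt^{a_k-1}$ for $j\le2$, so $t^2(\log\psi_k)''(t)\to1-a_k$. If $a_k=1$, then $\psi_k$ is the normal distribution function, which is strictly log-concave and satisfies the stated bounds.

For $t<0$, the quantity $t+(\log\psi_k)'(t)$ is the mean of the density proportional to $x^{a_k-1}e^{tx-x^2/2}$ on $x>0$. This mean is positive and at most its value at $t=0$.

For the integral bound, the region $t\le2|x|$ contributes $O(|x|^{a_k})$. The rest contributes at most $Cx^2\int_{|x|}^\infty t^{a_k-3}dt$.
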